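# The Equilibrium Payoffs of Infinitely Repeated Quantum Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the equilibrium payoffs of patient players in infinitely repeated Eisert–Wilkens–Lewenstein games, assuming that the set we describe has an interior point. The result covers any number of players, any payoff table, any degree of entanglement, quantum operations with private memory, and measurement times that are not known in advance. Only measurement results are observed. The limit set is an explicit polytope, the same for Nash and for perfect public equilibria. For two players it is the whole feasible and individually rational set. For three or more players it can be strictly smaller at every nonzero entanglement, because each player can decohere the game anonymously. For the quantum prisoner's dilemma we also find the exact discount factor and entanglement at which cooperation can be sustained.

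## 1 Introduction and Summary

We ask which payoffs can be sustained when a quantum game is repeated forever and the players see nothing but the referee's measurements. Ikeda and Aoki [1] defined general repeated quantum games and gave a Quantum Folk Theorem for one of them: the two-player prisoner's dilemma, with mixtures of Pauli operators and a measurement in every round. Their punishments follow Fudenberg and Maskin [2] and presuppose that departures from a prescribed mixed strategy are observed. They left open the cases of three or more players and of unknown measurement periods.

Our main results are Theorems 3.5 and 3.6. Theorem 3.6 covers both open cases and needs no observation of operations. It shows that the equilibrium payoffs of patient players are described by three conditions: feasibility, individual rationality, and the requirement that the payoff vector dominate some payoff vector of the decohered game. The third condition is automatic for two players, so the Folk theorem of [1] extends to general payoffs, strategies and measurement times. Theorem 3.5 shows that it is a real restriction for three players, and that with four it can exclude a Pareto optimal outcome. We also correct the Anti-Folk Theorem of [1]. At maximal entanglement, patient players can sustain cooperation exactly when $r>(t+p+s)/3$, so the condition $r\ge(t+s)/2$ is not necessary.

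The single round protocol is due to Eisert, Wilkens and Lewenstein [3], and its multiplayer form to Benjamin and Hayden [4]. Existence of single round equilibria in general mixed unitary strategies is treated in [5]. Finite repetition was studied in [6, 7], and trigger strategies without entanglement in [8]. After [1], Mukhopadhyay et al. [9] viewed the repeated prisoner's dilemma as a stochastic game and compared particular reactive strategies. We know of no earlier characterization of equilibrium payoffs beyond the setting of [1]. Decoherence as an external noise has been studied in single round games [10, 11]. Here it is a strategic choice.

From the classical theory we take self-generation [12] and the half-space method of Fudenberg and Levine [13]. It is known that deviations which cannot be attributed to a player restrict equilibrium payoffs [14], and our third condition is of the type that Renault and Tomala call joint rationality [15]. The Folk theorem of Fudenberg, Levine and Maskin [16] does not apply, because its identifiability hypotheses fail here. Our contribution is to find the unattributable quantum deviation and to prove that it is the only obstruction.

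Section 2 treats single round games. Section 3 treats repeated games and contains the main theorems. Section 4 lists open problems.

## 2 Single Round Quantum Games

### 2.1 Setup

There are $N\ge2$ players. Actions are labelled by a finite abelian group $G$, and $u:G^N\to\mathbb R^N$ is an arbitrary payoff table. Each player holds a qudit $\mathbb C^G$, with operators $X_g|a\rangle=|a+g\rangle$ and $Z_\chi|a\rangle=\chi(a)|a\rangle$, where $\chi$ is a character of $G$. We write $\bar g=(g,\dots,g)$. The entangler is any unitary of the form
$$\mathcal J=\sum_{g\in G}c_g\,X_g^{\otimes N},\tag{1}$$
and $\mu(g)=|c_g|^2$ is then a probability distribution. The players apply local operations $U_i$. The referee measures
$$\mathcal J^\dagger(U_1\otimes\dots\otimes U_N)\mathcal J|\bar0\rangle$$
in the standard basis, announces the outcome $y\in G^N$, and pays $u(y)$.

For qubits we write $0=C$, $1=D$ and take
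$$\mathcal J_\theta=\cos\tfrac\theta2+i\sin\tfrac\theta2\,X^{\otimes N},\qquad 0\le\theta\le\tfrac\pi2 .$$
For $N=2$, conjugating each qubit by $\mathrm{diag}(1,i)$ gives the protocol of [1].

**Definition 2.1.** All players use the same one of the following classes of operations, and they may randomize privately and independently.

- *Pauli class:* the operators $X_aZ_\chi$, up to phases. For qubits this is the class used in the Quantum Folk Theorem of [1].
- *Unitary class* (for $G=\mathbb Z_2$ only): all one-qubit unitaries.
- *General class:* all unitaries on the player's qudit and a private quantum memory, to which fresh ancillas may be added. This includes all channels and measurements.

Our results are expressed through a classical game.

**Definition 2.2.** Let $\omega$ and $g$ be independent with law $\mu$. Put $\xi=\omega-g$ in the Pauli and unitary classes, and $\xi=-g$ in the general class. In the *noisy game* the players choose $a\in G^N$ and the outcome is $y=a+\bar\xi$. Its payoffs and mini-max values are
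$$\tilde u(a)=\mathbb E\,u(a+\bar\xi),\qquad m_i=\min_{\alpha_{-i}}\max_{a_i}\tilde u_i(a_i,\alpha_{-i}),$$
where $\alpha_{-i}$ ranges over independent mixed actions.

For $\mathcal J_\theta$, the noise flips all actions together with probability
$$q=\tfrac12\sin^2\theta\quad\text{(Pauli and unitary classes)},\qquad q=\sin^2\tfrac\theta2\quad\text{(general class)}.$$
In both cases $q\le\frac12$. Reading vector inequalities coordinatewise, define
$$V=\operatorname{conv}u(G^N),\qquad \tilde V=\operatorname{conv}\tilde u(G^N),\qquad V^\star=\{v\in V: v\ge m\},$$
$$E=\{v\in V^\star:\ v\ge w\text{ for some }w\in\tilde V\}.\tag{2}$$
The set $E$ is a compact convex polytope.

**Proposition 2.3.** *If $N=2$, or if $\mu$ is a point mass, then $E=V^\star$.*

*Proof.* If $N=2$, let each player use the mixed action that holds the other to the mini-max value. This gives a point $w\in\tilde V$ with $w\le m$. If $\mu$ is a point mass, then $\xi$ is constant and $\tilde V=V$. ∎

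### 2.2 Equilibria

#### 2.2.1 Dephasing

A player *dephases* if she replaces her operation $U$ by $Z_{\chi'}UZ_\chi$, where $\chi,\chi'$ are fresh, independent, uniformly random characters used for nothing else. This is allowed in every class.

We compare the game with the following *decohered protocol*. The referee draws $\omega\sim\mu$ and gives every player the state $|\omega\rangle$. After the operations he measures in the standard basis and obtains $b\in G^N$. He then draws an independent $g\sim\mu$ and announces $y=b-\bar g$.

**Lemma 2.4 (Anonymity).** *If at least one player dephases, then the law of the outcome, and the state of all memories given the outcome, are those of the decohered protocol with the original operations. In particular, they do not depend on who dephases.*

*Proof.* Averaging over a random character of player $i$ gives the map $\Delta_i$ that deletes all matrix elements which are off-diagonal in qudit $i$. We have $\mathcal J|y\rangle=\sum_gc_g|y+\bar g\rangle$, and the strings $y+\bar g$ for distinct $g$ differ in every coordinate. Hence
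$$\Delta_i\big(\mathcal J|\bar0\rangle\langle\bar0|\mathcal J^\dagger\big)=\sum_\omega\mu(\omega)|\bar\omega\rangle\langle\bar\omega| ,$$
and for every state $\rho$ of the qudits and memories,
$$\langle y|\mathcal J^\dagger\Delta_i(\rho)\mathcal J|y\rangle=\sum_g\mu(g)\,\langle y+\bar g|\rho|y+\bar g\rangle$$
as operators on the memories. These are the preparation and the measurement of the decohered protocol. Both identities also hold for any nonempty product of the maps $\Delta_i$. ∎

In the decohered protocol, define the *effective action* of player $j$ as $a_j=b_j$ in the general class and $a_j=b_j-\omega$ in the other two. Then
$$y=a+\bar\xi,\qquad\text{with }\xi\text{ independent of }a.\tag{3}$$
In the general class this holds because $g$ is drawn independently. In the other classes we also need the law of $a$ not to depend on $\omega$. The operator $X_hZ_\chi$ has effective action $h$ for every $\omega$. A qubit unitary flips either basis state with the same probability, since $|\langle1|U|0\rangle|=|\langle0|U|1\rangle|$.

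The *classical move* $h\in G$ is the dephased operation $X_h$ in the Pauli and unitary classes. In the general class it is the dephased swap of the qudit with a fresh ancilla in state $|h\rangle$. Its effective action is always $h$.

**Lemma 2.5.** *Against classical moves drawn from $\alpha_{-i}$, player $i$ can induce exactly the outcome laws that she can induce against $\alpha_{-i}$ in the noisy game. Hence, for any payoff table, every Nash equilibrium of the noisy game is one of the quantum game. The mini-max value of player $i$ in the quantum game is $m_i$.*

*Proof.* Lemma 2.4 applies, since the opponents dephase. Whatever $i$ does, and whatever the state of her memory, her effective action is independent of their fresh draws. The first two claims now follow from (3), and the opponents can hold $i$ to $m_i$.

Conversely, fix any independent operations of the opponents and let $i$ dephase. Given $\omega$, their effective actions are independent. In the Pauli and unitary classes the laws of these actions do not depend on $\omega$, and in the general class $i$ can read $\omega$ from her qudit. A best classical reply therefore earns at least $m_i$. ∎

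#### 2.2.2 The Prisoner's Dilemma

Let the first player receive $r,s,t,p$ at $CC,CD,DC,DD$, where $t>r>p>s$, and let the game be symmetric. Put $\kappa=1-2q$. Thus $\kappa=\cos^2\theta$ in the Pauli and unitary classes, and $\kappa=\cos\theta$ in the general class. The corresponding noisy payoffs are
$$R,P=\tfrac12\big(r+p\pm\kappa(r-p)\big),\qquad T,S=\tfrac12\big(t+s\pm\kappa(t-s)\big).$$
Write $d=t+s-r-p$ and $K=(t-s)^2-(r-p)^2>0$.

**Proposition 2.6.** *The common mini-max value is*
$$m=\begin{cases}P&\text{if }S\le P\le T,\\ S&\text{if }P<S\le R,\\ \dfrac{t+r+p+s}4-\dfrac{\kappa^2K}{4d}&\text{otherwise.}\end{cases}$$
*Moreover, $m\ge r$ if and only if*
$$t+p+s\ge3r\quad\text{and}\quad\kappa^2K\le d\,(t+p+s-3r).\tag{4}$$

*Proof.* The number $m$ is the value of the zero-sum game with matrix $\begin{pmatrix}R&S\\T&P\end{pmatrix}$, where $R\ge P$ and $T\ge S$. The first two cases are saddle points. Otherwise $R\ge P>T\ge S$ or $T\ge S>R\ge P$. Then $d=S+T-R-P\neq0$, both sides have equalizing strategies, and $m=(ST-RP)/d$. This is the stated expression.

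Suppose $S\le R$. Then $m<r$, because $m=p$ for $q=0$ and $m\le\max(S,P)\le R<r$ for $q>0$. Suppose $S>R$. Then $d>0$ and
$$4d(m-r)=d(t+p+s-3r)-\kappa^2K,$$
so $m\ge r$ is equivalent to (4).

It remains to check that (4) implies $S>R$. Put $d'=t-s+r-p$. Under (4) we have $0<2(r-p)\le d<d'$, so
$$\kappa^2\le\frac{d\,(d-2(r-p))}{d'\,(d'-2(r-p))}<\frac{d^2}{d'^2}.$$
Hence $S-R=(d-\kappa d')/2>0$. ∎

#### 2.2.3 Equilibria with Transfers

We return to arbitrary games. In the next lemma, the transfers $x$ stand for the changes in future payoffs that repetition will supply.

**Lemma 2.7.** *For every nonzero $\lambda\in\mathbb R^N$ there are a strategy profile $\alpha$ and a function $x:G^N\to\mathbb R^N$ such that:*

1. *$\alpha$ is a Nash equilibrium of the single round quantum game with payoff table $u+x$;*
2. *$\lambda\cdot x(y)\le0$ for every $y$;*
3. *the vector $w=\mathbb E_\alpha[u+x]$ satisfies $\lambda\cdot w\ge\lambda\cdot v$ for every $v\in E$.*

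*Proof.* Let $L=\max_{i,y,y'}(u_i(y)-u_i(y'))$, and let $e_i$ be the unit coordinate vectors. There are four cases.

*Case 1: $\lambda_j>0$ for some $j$.* Let $y^*$ maximize $\lambda\cdot u$, and let each player $i$ apply $X_{y_i^*}$ without dephasing. These operators commute with $\mathcal J$, so the outcome is $y^*$ with certainty. Put $x(y^*)=0$. For $y\ne y^*$ put $x(y)=-L\sum_ie_i-L'e_j$, with $L'\ge0$ large enough for property 2. No player prefers any outcome to $y^*$, and $w=u(y^*)$ maximizes $\lambda\cdot v$ over $V$.

In the remaining cases the players make classical moves. By Lemma 2.5 it suffices to check equilibrium in the noisy game.

*Case 2: $\lambda$ is a negative multiple of $e_i$.* The opponents hold $i$ to $m_i$, and $i$ plays a best reply. Put $x_i=0$ and $x_j=-u_j$ for $j\ne i$. Then every $j\neq i$ is indifferent among all outcomes, $\lambda\cdot x=0$, and $w_i=m_i$.

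*Case 3: $\lambda\le0$ has at least two nonzero coordinates, and $N\ge3$.* Let $\alpha$ be a pure profile $a$ maximizing $\lambda\cdot\tilde u$. Let $Y_i$ be the set of outcomes $y$ for which the coordinates of $y-a$ other than the $i$th are all equal and the $i$th is different. Since $N\ge3$, the sets $Y_i$ are disjoint. The outcome lies in none of them if nobody deviates, and it lies in $Y_i$ if $i$ alone deviates.

For each $i$ choose $j\neq i$ with $\lambda_j\ne0$, and put
$$x(y)=-Le_i+L(\lambda_i/\lambda_j)e_j\qquad(y\in Y_i).$$
Put $x=0$ elsewhere. Then $\lambda\cdot x=0$, no deviation is profitable, and $w=\tilde u(a)$. Each $v\in E$ dominates some $w'\in\tilde V$, so $\lambda\cdot v\le\lambda\cdot w'\le\lambda\cdot w$.

*Case 4: $N=2$ and $\lambda=(-l_1,-l_2)$ with $l_1,l_2>0$.* Let $H$ be the subgroup of those $h\in G$ for which $\xi+h$ has the law of $\xi$. Then
$$\tilde u(a+\bar h)=\tilde u(a)\qquad(h\in H).\tag{5}$$
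So if a mixed action holds the opponent to her mini-max value, its $H$-translates do too, and hence so does their average. The two averaged actions together pay at most $m$. This pair is a mixture of profiles in which each player $j$ is uniform on a coset $a_j+H$. Choose $\alpha$ among these profiles with $\lambda\cdot\tilde u(\alpha)\ge\lambda\cdot m$.

For $h\notin H$, the laws of $\xi$ and $\xi-h$ are distinct probability vectors and hence linearly independent. So there is $\phi_h:G\to\mathbb R$ with
$$\mathbb E\,\phi_h(\xi)=-l_1L,\qquad\mathbb E\,\phi_h(\xi-h)=l_2L.$$
Put $\phi_h=0$ for $h\in H$. Writing $y'=y-a$, define
$$x(y)=\phi_{y_1'-y_2'}(y_2')\cdot(1/l_1,\,-1/l_2).$$
Then $\lambda\cdot x=0$. Suppose the actions are $a+(h_1,h_2)$, and let $h=h_1-h_2$. Then $y_1'-y_2'=h$ and $y_2'=\xi+h_2=\xi+h_1-h$. Therefore:

- if $h_1,h_2\in H$, then $x=0$;
- if $h_1\notin H$ and $h_2\in H$, then $\mathbb E\,x_1=-L$;
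- if $h_1\in H$ and $h_2\notin H$, then $\mathbb E\,x_2=-L$.

Leaving one's coset is thus unprofitable. Within her coset each player is indifferent, by (5) and the uniformity of the opponent's action. Finally, $w=\tilde u(\alpha)$ and $\lambda\cdot w\ge\lambda\cdot m\ge\lambda\cdot v$ for $v\in E$. ∎

## 3 Repeated Quantum Games

### 3.1 Setup

We use the repeated protocol of [1] and allow the measurement times to be random.

**Definition 3.1.** The qudits start in $|\bar0\rangle$. At each time step the players choose operations, and the state evolves by $\mathcal J^\dagger(U_1\otimes\dots\otimes U_N)\mathcal J$. At the times $t_k=\tau_1+\dots+\tau_k$ the referee measures and announces the outcome $y_k$, and play continues from $|y_k\rangle$.

The period lengths $\tau_k$ are positive integer random variables. Their joint law is known and is unaffected by play, and their values need not be announced in advance. With discount factor $\delta\in(0,1)$, the payoff vector is
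$$v=\frac{\mathbb E\sum_k\gamma_k\,u(y_k)}{\mathbb E\sum_k\gamma_k},\qquad\gamma_k=f(\tau_k)\,\delta^{t_k}.$$
We assume that there are finite constants $f_\pm$ and $\tau_*$ with
$$0<f_-\le f\le f_+,\qquad\mathbb E[\tau_k\mid\tau_1,\dots,\tau_{k-1}]\le\tau_* .$$

This includes every bounded schedule with positive $f$. It also includes measuring with a fixed probability at each step, with $f=1$.

The *public history* consists of the past pairs $(\tau_l,y_l)$. A strategy may use this history, the current time, a private random seed and, in the general class, the player's memory. Seeds are independent and memories start in a product state. A *perfect public equilibrium* is a profile that uses only public information and fresh randomness or ancillas, and in which no player can gain by any deviation after any public history, whatever her private information.

Two observations simplify the game.

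1. Since $\mathcal J|y\rangle=(\bigotimes_iX_{y_i})\mathcal J|\bar0\rangle$, each player can absorb the last outcome into her next operation. We may therefore assume that every period starts from $|\bar0\rangle$.
2. Within a period the factors $\mathcal J\mathcal J^\dagger$ cancel, so only the product of a player's operations matters. Each class is a group. By applying $U(\tau)U(\tau-1)^{-1}$ at step $\tau$, with $U(0)=I$, a player can make this product equal to any prescribed $U(\tau)$, for all $\tau$ at once.

Hiding the period length therefore has no strategic effect. From now on, period $k$ is a single round game whose length $\tau_k$ is known at its start.

### 3.2 Equilibria

**Lemma 3.2.** *For every $\delta$, every Nash equilibrium payoff lies in $E$.*

*Proof.* Let $\sigma$ be a Nash equilibrium with payoff $v$. Clearly $v\in V$.

Let $w$ be the payoff of $\sigma$ when every period is run with the decohered protocol. By (3), $\mathbb E[\gamma_ku(y_k)]=\mathbb E[\gamma_k\tilde u(a^k)]$, where $a^k$ is the profile of effective actions in period $k$. Hence $w\in\tilde V$. Suppose player $i$ follows $\sigma_i$ but dephases in every period. Applying Lemma 2.4 period by period, we see that she earns $w_i$. So $v_i\ge w_i$. The vector $w$ is the same for every $i$, and therefore $v\ge w$.

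To prove $v_i\ge m_i$, we must exclude that the opponents build up correlations hidden from $i$. Let $i$ dephase in every period, so that the decohered protocol applies. Let her make classical moves, after reading $\omega$ if the class is the general one. At the end of each period she recovers $\xi=y_i-a_i$, and hence all effective actions $a=y-\bar\xi$.

Let $I_k$ consist of the public history, $\tau_k$, all past effective actions and, in the general class, all values of $\omega$ including the current one. Player $i$ knows $I_k$, and we let her move be a function of it. We claim that, given $I_k$, the opponents' seeds and memories are in a product state.

They start in a product state. In the Pauli and unitary classes, observing $a_j$ multiplies the likelihood of the seeds by a factor that involves only the seed of $j$. In the general class, observing $\omega$ and $a_j$ applies the operator $\langle a_j|U_j|\omega\rangle$ to the memory of $j$, and this operator depends only on public information and her seed. The variables drawn by the referee contribute scalar factors that do not involve the seeds. Each period thus preserves the product form, which proves the claim.

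Given $I_k$, the opponents' current effective actions are therefore independent, with laws that $i$ can compute. A best reply earns at least $m_i$ in conditional expectation. Since $I_k$ determines $\gamma_k$, this deviation earns at least $m_i$ overall. ∎

The converse adapts the local self-generation argument of [13, 16] to random period lengths.

**Lemma 3.3.** *Let $B$ be a closed ball of positive radius in the interior of $E$. There is $\delta_0<1$ such that, for all $\delta\in[\delta_0,1)$, every point of $B$ is the payoff of a perfect public equilibrium.*

*Proof.* Let $B$ have centre $z$ and radius $\varrho$.

*Step 1: continuation payoffs that stay in $B$.* For each unit vector $\lambda$, Lemma 2.7 gives a triple $(\alpha,x,w)$ with $\lambda\cdot(w-x(y)-z)>\varrho$ for all $y$. These strict inequalities persist for nearby $\lambda$. By compactness of the sphere, there are $\eta>0$ and a finite family of triples such that, for each unit $\lambda$, some member satisfies
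$$\lambda\cdot(w-x(y)-z)\ge\varrho+\eta\quad\text{for all }y.$$
Write $v\in B$ as $z+\ell\lambda$ with $0\le\ell\le\varrho$ and $|\lambda|=1$, and assign such a member to $v$. Put $\zeta(y)=v-w+x(y)$. Then $\lambda\cdot\zeta(y)\le-\eta$, and $|\zeta(y)|\le M$ for a constant $M$ independent of $v$ and $y$. For $\beta\ge0$,
$$|v+\beta\zeta(y)-z|^2\le\ell^2-2\beta\ell\eta+\beta^2M^2 .$$
Use this bound if $\ell\ge\varrho/2$, and the triangle inequality otherwise. We obtain
$$v+\beta\zeta(y)\in B\quad\text{whenever}\quad0\le\beta\le\beta_0:=\min\{\varrho\eta/M^2,\ \varrho/(2M)\}.\tag{6}$$

*Step 2: the strategies.* Let $\Gamma_k=\mathbb E[\sum_{l\ge k}\gamma_l\mid\tau_1,\dots,\tau_k]$. Jensen's inequality gives $\mathbb E[\delta^{t_{k+n}-t_k}\mid\tau_1,\dots,\tau_k]\ge\delta^{n\tau_*}$. Hence
$$\gamma_k/\Gamma_k\le(f_+/f_-)(1-\delta^{\tau_*}).$$
So there is $\delta_0<1$ such that $\beta_k:=\gamma_k/(\Gamma_k-\gamma_k)\le\beta_0$ for all $k$ whenever $\delta\ge\delta_0$.

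Start from any $v^1\in B$. In period $k$, let $(\alpha^k,x^k,w^k)$ be the triple assigned to $v^k$. The players play $\alpha^k$ and then set
$$v^{k+1}=v^k+\beta_k\big(v^k-w^k+x^k(y_k)\big).$$
By (6), $v^{k+1}\in B$ after every public history.

*Step 3: verification.* The recursion gives
$$\gamma_ku(y_k)+(\Gamma_k-\gamma_k)v^{k+1}=\Gamma_kv^k+\gamma_k\big(u(y_k)+x^k(y_k)-w^k\big).$$
Play does not affect the schedule, and $v^{k+1}$ is fixed before $\tau_{k+1}$ is drawn. So $\mathbb E[(\Gamma_k-\gamma_k)v^{k+1}]=\mathbb E[\Gamma_{k+1}v^{k+1}]$ under any strategies. Also $v^k$ is bounded and $\Gamma_k\le f_+\delta^k/(1-\delta)\to0$. Summing over $k$ yields
$$\mathbb E\sum_k\gamma_ku(y_k)=\mathbb E[\Gamma_1]\,v^1+\mathbb E\sum_k\gamma_k\big(u(y_k)+x^k(y_k)-w^k\big).$$

If all players conform, each bracket has mean zero given the public history and $\tau_k$. The payoff is then $v^1$. Suppose that $i$ alone deviates. At the start of a period her seed and memory are uncorrelated with the qudits, which are in a known pure state, and with the opponents' fresh randomness and ancillas. Her behaviour in that period is thus a single round deviation from $\alpha^k$. By property 1 of Lemma 2.7, the $i$th coordinate of the bracket has nonpositive conditional mean, so she earns at most $v_i^1$. The same computation applies after every public history. ∎

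For the prisoner's dilemma we can also give an exact answer at a fixed discount factor.

**Proposition 3.4 (Trigger).** *Consider the prisoner's dilemma with all $\tau_k=1$, in any class and for any $\theta$. There is a Nash equilibrium with outcome $CC$ in every round if and only if*
$$\delta\ge\frac{t-r}{t-m}.\tag{7}$$
*Such a $\delta<1$ exists exactly when (4) fails. Unless $P<S\le R$, the equilibrium can be taken to be perfect public. If $P<S\le R$, it can be so taken for $\delta$ close to $1$.*

*Proof.* Condition (7) says that $(1-\delta)t+\delta m\le r$.

Suppose $CC$ occurs with certainty in every round. The first player can follow her first operation by $X$, which commutes with $\mathcal J$, and obtain $DC$ with certainty. Afterwards she can make classical moves drawn from her max-min strategy. By Lemma 2.4, (3) and the minimax theorem, this earns at least $m$ per round. So (7) is necessary.

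Conversely, let both players apply the identity until an outcome other than $CC$ appears, and then mini-max each other forever with classical moves. A deviator gets $r$ in each round before that outcome, at most $t$ in that round, and at most $m$ per round afterwards. So (7) is sufficient. It holds for some $\delta<1$ exactly when $r>m$, which is decided by Proposition 2.6.

In the first and third cases of Proposition 2.6, the mini-max actions are $D$ and the equalizing strategy, respectively. They form an equilibrium of the noisy game, so the trigger strategy is perfect by Lemma 2.5. In the second case $m<r$. Choose $z$ with $\max(m,p)<z<r$. Then $(z,z)$ is interior to $V^\star=E$. For $\delta$ close to $1$, the equilibrium with this payoff given by Lemma 3.3 serves as the punishment. ∎

At $\theta=\pi/2$ we have $\kappa=0$ and $m=(t+r+p+s)/4$, the familiar payoff of uniformly random play [1, 17]. So patient players can cooperate exactly when $r>(t+p+s)/3$.

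The Anti-Folk Theorem of [1] asserts that $r\ge(t+s)/2$ is necessary for cooperation at $\theta=\pi/2$. The payoffs $(t,r,p,s)=(7,3,1,0)$ are a counterexample within the strategy class of [1]. Reversion to uniformly random Pauli operators pays $11/4$ per round, and it sustains cooperation in a perfect equilibrium for $\delta\ge16/17$.

### 3.3 Folk Theorem

With more than two players, entanglement does break the Folk theorem.

**Theorem 3.5 (Anti-Folk Theorem).** *The following hold for the entangler $\mathcal J_\theta$, in every class, for all $\theta\in(0,\pi/2]$ and all $\delta$. The games do not depend on $\theta$.*

1. *There is a symmetric three-player game with $m=0$ and $(\eta,\eta,\eta)\in V^\star$ for all $\eta\in[0,1]$, in which every Nash equilibrium payoff satisfies $\sum_iv_i\ge\min(1,3q)>0$.*
2. *There is a nonempty open set of four-player games in which $CCCC$ is Pareto optimal in $V$ and pays every player more than her mini-max value, while every Nash equilibrium payoff satisfies $\sum_i|v_i-u_i(CCCC)|\ge q/2$.*

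*Proof.* (1) Let $u(000)=(0,0,0)$ and $u(111)=(1,1,1)$. At every other outcome, the player who differs from the other two gets $1$, and they get $0$. Two opponents who choose different actions hold the third player to $0$, because the noise preserves their disagreement. Thus $m=0$ and $V^\star=V$. The sum $\sum_i\tilde u_i(a)$ takes the values $3q$, $3(1-q)$ and $1$. Now apply Lemma 3.2.

(2) Let
$$A=\{0010,\ 1101,\ 0001,\ 1110,\ 1010,\ 0101\}.$$
Put $u(0000)=0$, put $u=(-1,-1,3,0)$ on $A$, and put $u=(3,0,-1,-1)$ on the remaining nine outcomes. We use three properties of this game.

- With $*$ marking the punished player, all strings matching $*010$ or $0{*}01$, and their complements, lie in $A$. All strings matching $01{*}0$ or $100*$, and their complements, lie among the nine. Hence $m_i=-1$ for every $i$.
- For $y\ne0000$ we have $(1,3,1,3)\cdot u(y)=-1$.
- For $y\neq0000$ we have $\sum_iu_i(y)=1$.

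Now change each entry of the table by less than $1/20$. The first property still gives $m_i<u_i(0000)$. By the second, $0000$ still maximizes a weighted sum with positive weights, so it is Pareto optimal. By the third, $\sum_i(u_i(y)-u_i(0000))\ge\frac12$ for $y\ne0000$.

Under any action profile of the noisy game, the outcome differs from $0000$ with probability at least $q$. Hence $\sum_i(w_i-u_i(0000))\ge q/2$ for all $w\in\tilde V$. By Lemma 3.2, the same bound holds for every equilibrium payoff. ∎

These failures are not caused by low dimension. The average $\hat v$ of the vectors $u(y)$ is also the average of the vectors $\tilde u(a)$. If $V$ has full dimension and $\hat v_i>m_i$ for all $i$, then $\hat v+\eta\sum_ie_i$ is interior to $E$ for small $\eta>0$. This applies to the first game, where $\hat v_i=3/8$. It also applies to almost every game in the second family, where $\hat v$ is within $1/20$ of $(21,-6,9,-9)/16$ in each coordinate.

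Our main theorem shows that the dephasing deviation accounts for every such failure.

**Theorem 3.6 (Quantum Folk Theorem).** *Take any $N\ge2$, any payoff table, any entangler (1), any class of Definition 2.1 and any schedule as in Definition 3.1. Let $E$ be the polytope (2).*

1. *For every $\delta$, all Nash equilibrium payoffs lie in $E$.*
2. *Every compact subset of the interior of $E$ consists of perfect public equilibrium payoffs for all $\delta$ sufficiently close to $1$.*
3. *If $E$ has an interior point, the sets of Nash and of perfect public equilibrium payoffs both converge to $E$ in Hausdorff distance as $\delta\to1$.*

*For two players, $E$ is the whole feasible and individually rational set $V^\star$.*

*Proof.* Part 1 is Lemma 3.2. For part 2, cover the compact set by finitely many closed balls in the interior of $E$ and apply Lemma 3.3. A compact convex set with an interior point is a Hausdorff limit of compact subsets of its interior, and every perfect public equilibrium is a Nash equilibrium. This gives part 3. The last claim is Proposition 2.3. ∎

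The interior condition plays the role of the full dimensionality assumption of the classical theorem [2]. It always holds in the prisoner's dilemma. Indeed, by Proposition 2.6, either $m<r$, or $d>0$ and $m\le(t+r+p+s)/4<(t+s)/2$. In both cases the two-dimensional set $V$ contains a point strictly above $(m,m)$.

## 4 Conclusion and Future Directions

Under the interior condition, the equilibrium payoffs of patient quantum players are determined by two finite classical games. The original game fixes what is feasible. The noisy game fixes both the individual punishments and a joint lower bound on payoffs. The limit does not depend on the measurement schedule. For qubits it is the same for Pauli and for arbitrary unitary strategies, while general operations change the flip probability from $\frac12\sin^2\theta$ to $\sin^2\frac\theta2$.

Three cases remain open. The first is that of games where $E$ has empty interior, for which Theorem 3.6 gives only the inclusion of equilibrium payoffs in $E$. The second is that of arbitrary unitaries without ancillas when $|G|\ge3$, where the effective action can depend on $\omega$ and (3) fails. The third is that of entanglers not of the form (1), such as pairwise entanglement on a network. There, different players decohere the state in different ways, and we expect the joint lower bound to depend on the network.
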